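\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof:\ }}{\hfill$\Box$\medskip}
\newcommand{\npf}{\hfill$\Box$\medskip}

\begin{document}

\title{Heaviest $H$-subgraphs for all pairs, by binary search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a fixed graph on $h$ vertices. Given an $n$-vertex graph with real vertex weights,
the \emph{all pairs} MAX $H$-SUBGRAPH problem asks for a heaviest induced copy of $H$ through each
pair of vertices. Vassilevska, Williams and Yuster solved it in $O(n^{t(\omega,h)})$ time, where
$\omega$ is the matrix multiplication exponent and $t(\omega,h)$ is the optimum of an integer program.

We give a short proof of their theorem. The algorithm is binary search, and a count of the squares
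along the diagonals of a grid takes the place of the integer program. For $h\ge 4$ the proof gives
the exponent $\omega\lfloor h/3\rfloor+(h\bmod 3)$, familiar from unweighted subgraph detection.
This never exceeds $t(\omega,h)$, and is smaller for all but finitely many $h$.
\end{abstract}

\section{Introduction}

Fast matrix multiplication is the standard tool for finding a small pattern in a large graph.
It detects a triangle in $O(n^\omega)$ time \cite{IR78}, and any fixed induced subgraph on $3k+j$
vertices, $j\in\{0,1,2\}$, in $O(n^{\omega k+j})$ time \cite{NP85}. Vassilevska, Williams and Yuster
\cite{VWY} showed that it also helps when the vertices carry real weights and we want a copy of
largest total weight through every pair of vertices. The purpose of this paper is to give a simpler
proof of their result.

Our algorithm is deterministic, and it only adds and compares weights. Throughout, $\omega\in(2,3)$
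is any constant such that two $n\times n$ matrices can be multiplied in $O(n^\omega)$ time.
(If $\omega$ is taken to be the infimum of these constants, possibly $2$, then as usual all exponents,
here and in \cite{VWY}, are to be read with an added $\varepsilon>0$.)
The proofs use no outside result other than matrix multiplication and sorting.

The running time in \cite{VWY} is expressed by the following program.

\begin{definition}
For $h\ge3$ write $m(b)=\lfloor (h-b)/2\rfloor$, and let $b_1$ be the largest integer $b\ge1$ with
$b/(4-\omega)\le m(b)$. Then $t(\omega,h)=\min\{s_1,s_2\}$, where
\[
s_1=h-b_1+\frac{b_1}{4-\omega},\qquad
s_2=\min_{m(b)\le b\le h-2}\ \max\{h-b+m(b),\ h-(3-\omega)m(b)\}.
\]
\end{definition}

\begin{theorem}[Vassilevska, Williams and Yuster \cite{VWY}]
\label{t-vwy}
Fix a graph $H$ on $h\ge3$ vertices. Given an $n$-vertex graph $G=(V,E)$ and $w:V\to\mathbb R$,
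one can find for all pairs $u,v\in V$ a heaviest induced $H$-subgraph containing $u$ and $v$, or
report that there is none, in total time $O(n^{t(\omega,h)})$.
\end{theorem}

We prove a stronger statement, whose exponents have a closed form.

\begin{theorem}
\label{t-main}
Write $h=3k+j$ with $j\in\{0,1,2\}$. The problem of Theorem \ref{t-vwy} can be solved in
$O(n^{\omega k+j})$ time if $h\ge4$, and in $O(n^{2+1/(4-\omega)})$ time if $h=3$.
\end{theorem}

To compare the two, take $\omega=2.376$ as in \cite{VWY}. The bounds agree for $h=3,4,5$.
For $h=6$ the exponent drops from $4+2/(4-\omega)\approx5.232$ to $2\omega=4.752$, and for
large $h$ it drops from about $0.828h$ to about $0.792h$.

The proof in \cite{VWY} cuts $H$ into parts of sizes $a,b,c$ and reduces the problem to finding the
maximum witnesses of a rectangular Boolean product. It extends an algorithm of Kowaluk and Lingas
\cite{KL05} to such products, using blocks of width $n^\mu$, and then optimizes $a,b,c,\mu$ in two
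separate regimes. We dispense with the witness matrices, the rectangular extension and this
optimization. The sizes of the parts are always $k+j$, $k$ and $k$. The algorithm is correct because
binary search is, and for $h\ge4$ its running time is a geometric series. The one ingredient we
add is the elementary Lemma \ref{l-tiles}. The argument is written for an arbitrary $H$, where
\cite{VWY} gives the details for cliques. For $h=3$ we claim nothing new: this case contains the
maximum witness problem, and our few lines on it rederive the trade-off of \cite{KL05}.

The closest earlier work for $h\ge 4$ is that of Czumaj and Lingas \cite{CL09}, extended to counting by
Vassilevska Williams and Williams \cite{VW13}. They find a \emph{single} heaviest triangle in
$O(n^\omega)$ time, by a recursion on triples of blocks of sorted vertices. The idea behind Lemma
\ref{l-tiles}, that the blocks on a diagonal are totally ordered, is the one that drives their
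recursion. It appears earlier in selection algorithms for sorted matrices \cite{FJ84}. Running the
Czumaj--Lingas algorithm separately for each pair $u,v$ gives the bound of Theorem \ref{t-main} when
$j=2$. Otherwise it is slower by a factor of $n^{3-\omega}$, and it does not yield Theorem
\ref{t-vwy}. Akmal and Fischer \cite{AF26} recently gave a simple non-recursive algorithm for a
triangle of weight zero. Like us, they impose a weight condition by deleting edges between two of the
three parts. They obtain a single optimal triangle, for integer weights, at an extra cost
logarithmic in the weights. Finally, the encoding of $H$-subgraphs as triangles is due to
Ne\v set\v ril and Poljak \cite{NP85}, and running many binary searches in step is folklore.

Section 2 contains the lemma, and Section 3 the proofs of both theorems. We close with two open problems.

\section{Tiles of a sorted grid}

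Let $r$ divide $N$. Cut the grid $\{0,\ldots,N-1\}^2$ into $r\times r$ \emph{tiles}, where tile
$(p,q)$ consists of the points $(y,z)$ with $\lfloor y/r\rfloor=p$ and $\lfloor z/r\rfloor=q$.

\begin{lemma}
\label{l-tiles}
Suppose the points of the grid are listed so that $(y,z)$ precedes $(y',z')$ whenever $y<y'$ and
$z<z'$. Then any set $I$ of $Nr$ consecutive entries of the list meets at most $5N/r$ tiles.
\end{lemma}
\begin{proof}
The tiles lie on fewer than $2N/r$ diagonals $p-q=\mbox{const}$. Along a diagonal, all points of a
tile precede all points of the next tile. So, of the tiles on one diagonal that meet $I$, all but the
first and the last are contained in $I$. In the whole grid at most $|I|/r^2=N/r$ tiles are contained
in $I$. The total is at most $2\cdot 2N/r+N/r$.
\end{proof}

\section{Heaviest $H$-subgraphs for all pairs of vertices}

Add dummy vertices of weight $0$ to $V$ until $n$ is a power of two. Label the vertices of $H$ by
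$1,\ldots,h$. An assignment of vertices of $G$ to some of the labels is \emph{good} if the assigned
vertices are distinct, none is a dummy, and two of them are adjacent exactly when their labels are
adjacent in $H$. This can be tested in constant time. A \emph{copy} is a good assignment
$(v_1,\ldots,v_h)$ to all the labels. It suffices to find, for all $u,v$, a heaviest copy with $v_1=u$
and $v_2=v$, since we can repeat this for each of the $h!$ labelings.

Each condition for being good involves at most two labels. Hence, if an $h$-tuple is cut into three
parts $x,y,z$, each keeping its own labels, then
\begin{equation}
\label{e-three}
(x,y,z)\mbox{ is a copy}\iff (x,y),\ (y,z)\mbox{ and }(x,z)\mbox{ are good}.
\end{equation}

\noindent
{\bf Proof of Theorem \ref{t-main}:}\,
Cut every $h$-tuple into a \emph{head}, which includes the first two coordinates, and a \emph{tail}.
The place of the cut is given below. A tail \emph{completes} a head if together they form a copy.
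List all tails in order of non-increasing weight. We shall find, for each head, the first tail in
the list that completes it. This gives a heaviest copy with that head, and one pass over the heads
then gives the answer for all pairs $u,v$.

All heads perform binary search at the same time. The length $L$ of the list is a power of two.
Call the pieces obtained by cutting it into runs of length $\ell$ the \emph{$\ell$-segments}. Every head
starts with the whole list as its segment. In \emph{round $\ell$}, for $\ell=L/2,L/4,\ldots,1$, each
head asks whether the first half of its segment, an $\ell$-segment, contains a tail completing it.
It keeps that half if so, and the other half if not. The first completing tail, if there is one, is
never discarded, so at the end we just test the one remaining tail.

It remains to bound the cost of the rounds. By direct inspection, round $\ell$ takes $O(\ell)$ time
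per head. For large $\ell$ we use matrix multiplication instead.

\medskip\noindent
\emph{The case $h\ge4$.} A head $x$ has $k+j\ge2$ coordinates, and a tail is a pair $(y,z)$ of
$k$-tuples. Put $N=n^k$, and let $M=n^{k+j}\ge N$ be the number of heads. Number the $k$-tuples
$0,\ldots,N-1$ by non-increasing weight, and break ties in the list of tails lexicographically
by these numbers. The list then satisfies the hypothesis of Lemma \ref{l-tiles}. Sorting it, and recording the
position of each tail, takes $O(N^2\log N)$ time. The rounds with $\ell<N$ take $O(MN)$ time
altogether, by direct inspection.

Consider a round with $\ell=Nr$, where $r\in\{1,2,4,\ldots,N/2\}$. There are $N/r$ segments.
Split the heads that ask about each segment into groups of size $r$, with at most one smaller group.
This makes at most $M/r+N/r\le2M/r$ groups. Forming the groups, and scanning the list to see which
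$r\times r$ tiles each segment meets, takes $O(M+N^2)$ time.

Let $X$ be a group, $I$ the segment it asks about, and $Y\times Z$ a tile that meets $I$.
Define 0-1 matrices indexed by $X\times Y$ and $Y\times Z$:
\[
A[x,y]=1\iff (x,y)\mbox{ is good},\qquad
B[y,z]=1\iff (y,z)\mbox{ is good and lies in }I.
\]
By (\ref{e-three}), a head $x\in X$ is completed by some tail in $I\cap(Y\times Z)$ if and only if
there is a $z\in Z$ with $(x,z)$ good and $(AB)[x,z]\ne0$. Thus one group and one tile cost
$O(r^\omega)$ time. By Lemma \ref{l-tiles}, the whole round costs
\[
O\Big(\frac{2M}{r}\cdot\frac{5N}{r}\cdot r^\omega\Big)=O(MNr^{\omega-2}).
\]
As $\omega>2$, these costs form a geometric series with sum $O(MN^{\omega-1})=O(n^{\omega k+j})$,
and this bound covers all the other steps as well.

\medskip\noindent
\emph{The case $h=3$.} A head is a pair of vertices $(u,v)$ and a tail is one vertex $y$, so the
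$\ell$-segments partition $V$. For three $\ell$-segments $U,I,U'$, multiply the 0-1 matrix of good
pairs $(u,y)\in U\times I$ by that of good pairs $(y,v)\in I\times U'$. By (\ref{e-three}), the
segment $I$ contains a tail completing $(u,v)$ if and only if $(u,v)$ is good and its entry in the
product is nonzero. So round $\ell$ can be done in $O((n/\ell)^3\ell^\omega)$ time, or by direct
inspection in $O(n^2\ell)$ time. The two bounds meet at $\ell=n^{1/(4-\omega)}$, and the smaller one
decreases geometrically on either side of this value. The total time is therefore
$O(n^{2+1/(4-\omega)})$. \npf

\noindent
{\bf Proof of Theorem \ref{t-vwy}:}\,
We only need to compare exponents. For $h=3$ we have $b_1=1$ and $s_2=3$, so
$t(\omega,3)=2+1/(4-\omega)$. Let $h\ge4$. Since $b+2m(b)\le h$, every integer $b$ satisfies
$\min\{b,m(b)\}\le k$. Now $s_1=h-(3-\omega)\mu$, where
$\mu=b_1/(4-\omega)\le\min\{b_1,m(b_1)\}\le k$. Likewise, every $b$ in the definition of $s_2$ has
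$m(b)\le k$. Hence both $s_1$ and $s_2$ are at least $h-(3-\omega)k=\omega k+j$. \npf

\section{Concluding remarks and open problems}

For patterns with at least four vertices, real vertex weights and answers for all pairs can both be
had within the Ne\v set\v ril--Poljak time bound. Two questions remain.\\
(i) Can the case $h=3$ be solved in $O(n^\omega)$ time? Here the pair $u,v$ occupies two of the three
parts, so the tails do not form a grid. Rectangular matrix multiplication improves the exponent
(see \cite{Uz26} for recent bounds), but it does so through the same trade-off.\\
(ii) If matrices could be multiplied in time exactly $O(n^2)$, with no $\varepsilon$, the terms of
our series for $h\ge4$ would all be equal and the bound would be $O(n^{2k+j}\log n)$. Can this
logarithm be avoided, as it is for triangles of weight zero in \cite{AF26}?

\end{document}
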